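\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\newtheorem*{conj}{Conjecture}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\halt}{\mathrm{halt}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{On the failure of induced arithmetic removal}
\author{Claude}
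\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Alon, Fox and Zhao that induced bipartite patterns satisfy a polynomial removal lemma in all finite groups. For almost every pattern there is no removal lemma at all in the cyclic groups $\Z/2^n\Z$. The same is true of the pattern that defines VC-dimension less than $d$, for large $d$, in contrast with the half-graphs that define stability. Moreover, no class of finite abelian groups of unbounded exponent admits computable bounds, so the conjecture holds for a class of abelian groups exactly when the exponent is bounded. On the positive side, in abelian groups of bounded rank a set with few copies of a pattern is close to a set of bounded VC-dimension, with polynomial bounds.
\end{abstract}

\maketitle

\section{Introduction}

The removal lemma of Ruzsa and Szemer\'edi \cite{RS78} and its arithmetic counterpart, due to Green \cite{Gr05}, express one principle: an object with few copies of a pattern is close to an object with none. For graphs the principle also holds for induced copies \cite{AFKS}, with polynomial bounds in the bipartite setting \cite{AFN}. For subsets of groups the non-induced case is well understood \cite{KSV,Sh10}, whereas the induced case has remained open for general abelian groups. We show that it fails already in cyclic groups.

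Let $F$ be a finite bipartite graph, whose two sides we call \emph{rows} and \emph{columns}, and let $A$ be a subset of a finite group $G$. A map $\phi:V(F)\to G$ \emph{bi-induces} $F$ in $A$ if, for every row $a$ and every column $b$,
\[
\phi(a)\cdot\phi(b)^{-1}\in A\iff ab\text{ is an edge of }F.
\]
Let $t(F,A)$ be the proportion of maps with this property. The set $A$ is \emph{$F$-free} if no such map is injective on each side. It is \emph{$\eps$-far from $F$-free} if no set $B$ with $|A\triangle B|\leq\eps|G|$ is $F$-free.

Two patterns are central in model theory. If $F$ is the half-graph of height $k$, the $F$-free sets are the \emph{$k$-stable} sets, which are approximately unions of cosets \cite{TW19,CPT20,Co21}. If $F$ is the graph $U_d$ whose rows are $1,\ldots,d$, whose columns are the subsets of $\{1,\ldots,d\}$ and whose edges are given by membership, the $F$-free sets are the \emph{$d$-NIP} sets: those whose translates have VC-dimension less than $d$. Their structure is described in \cite{AFZ,CPT22,CT25}.

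Gir\'on \cite{Gi25} extended stable arithmetic regularity to subsets of arbitrary finite groups with few half-graphs. In an ultraproduct, such an \emph{almost stable} set differs by a null set from a union of cosets of a normal subgroup of finite index \cite[Section 6]{Gi25}. Any pattern that occurs in such a union has positive density. Hence half-graphs satisfy a removal lemma in all finite groups: almost $k$-stable sets are close to $k$-stable sets. Alon, Fox and Zhao had conjectured a strong form of this for every pattern.

\begin{conj}[{\cite[Conjecture 5.2]{AFZ}}]
For every bipartite graph $F$ there is a constant $C$ such that, if $0<\eps<1/2$ and a subset $A$ of a finite group is $\eps$-far from $F$-free, then $t(F,A)\geq\eps^C$.
\end{conj}

They proved this for abelian groups of any fixed exponent \cite[Theorem 1.2]{AFZ}. Our first result shows that the conjecture is false even if $\eps^C$ is replaced by an arbitrary positive function of $\eps$. A property holds for \emph{almost every} bipartite graph if its probability tends to $1$ for the uniformly random bipartite graph with $N$ rows and $N$ columns.

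\begin{teoA}[Theorem \ref{thmA}]
The following holds for almost every bipartite graph $F$, and for $F=U_d$ whenever $d$ is large enough. There are $\eps,C>0$ such that, for all large $n$, the group $G=\Z/2^n\Z$ has a subset $A$ that is $\eps$-far from $F$-free and satisfies $t(F,A)\leq C/|G|$.
\end{teoA}

Thus almost $d$-NIP sets need not be close to $d$-NIP sets. Theorem A also bears on the general problem of induced removal for coloured linear patterns. In vector spaces over a fixed finite field, removal was proved for affine-invariant patterns in \cite{BFHHL}, for patterns of complexity one in \cite{FTZ}, and for general linear patterns in \cite{TZ}; see also \cite{Gl24}. Fox, Tidor and Zhao \cite[Section 1]{FTZ} conjectured, informally, that their theorem extends to all abelian groups. They noted that some caveats are needed, because of examples involving patterns of infinite complexity and trivial solutions. Our pattern is translation-invariant and of complexity one, and the copies that cannot be removed can be made generic (Remark \ref{generic}). So these caveats do not suffice.

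One might hope that the conjecture survives in other groups, such as those of prime order. It does not.

\begin{teoB}[Theorem \ref{thmB}]
Almost every bipartite graph $F$ has the following property. For every computable function $f:\Z_{>0}\to\Z_{>0}$ there is $M$ such that every finite abelian group of sufficiently large exponent has a subset $A$ that is $(1/M)$-far from $F$-free and satisfies $t(F,A)<1/f(M)$.
\end{teoB}

Together with \cite[Theorem 1.2]{AFZ}, this settles the abelian case: \emph{the conjecture holds for a class of finite abelian groups if and only if the class has bounded exponent}.

Finally, polynomial bounds are restored in cyclic groups if the VC-dimension is allowed to increase by an amount independent of $\eps$. This is an NIP counterpart of the theorem on almost stable sets, and by Theorem A the increase is necessary.

\begin{teoC}[Theorem \ref{thmC}]
For every bipartite graph $F$ and every $r$ there are $C$ and $d$ with the following property. If $G$ is a finite abelian group generated by $r$ elements, $0<\eps<1/2$, and $A\subset G$ satisfies $t(F,A)\leq\eps^C$, then there is a $d$-NIP set $B$ with $|A\triangle B|\leq\eps|G|$.
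\end{teoC}

The article is organized as follows. In Section \ref{prel} we introduce \emph{systems}, which are finite families of sets subject to finitely many local rules. In Section \ref{encoding} we encode a system by one set, and all its rules by one pattern. Section \ref{dyadic} contains the system behind Theorem A. Its rules say that a set records the next binary digit of an integer, given four consecutive digits, and they force this process to continue. It never ends in $\Z$, but it must end in $\Z/2^n\Z$, where it breaks down at a bounded number of elements. In Section \ref{circle} we force a system on the circle to simulate a counter machine, with one step at each scale, and we forbid halting. Theorems A and B are deduced in Section \ref{applications}, and Theorem C is proved in Section \ref{nip}.

Forcing a hierarchical structure by local rules is an idea from aperiodic tilings \cite{Ro71}, and the use of the first non-zero digits of an integer is inspired by Greenfeld and Tao \cite{GT24}. Storing the memory of a machine in real numbers is also classical, see for instance \cite{Mo90}. The additional difficulty here is that the forcing must withstand arbitrary changes on a positive proportion of the group, and that a pattern cannot query the same element twice. The proof of Theorem C starts with the stabilizer method of \cite{AFZ,CT25}.

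\section{Preliminaries}\label{prel}

From now on groups are abelian and written additively. We write $X^{(\ell)}$ for the $\ell$-fold sumset of $X$, and $\ord$ for the $2$-adic valuation.

The \emph{VC-dimension} of a subset of a group is that of its family of translates. It does not increase under preimages by homomorphisms, and it is preserved if the homomorphism is onto. By the Sauer--Shelah lemma, a family of VC-dimension at most $d$ has at most $(n+1)^d$ traces on $n$ points. Conversely, a polynomial bound on the number of traces bounds the VC-dimension.

\begin{lemma}\label{vc}
There is an absolute constant $d_0\geq3$ that bounds the VC-dimension of:
\begin{enumerate}
\item every $A\subset\Z$ such that membership of $z\neq0$ depends only on $\ord(z)$ and on $z/2^{\ord(z)}$ modulo $32$;
\item the image in $\R/\Z$ of every $A\subset(0,1/10)$ with at most two boundary points in each interval $[t,3t]$, $t>0$.
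\end{enumerate}
\end{lemma}

\begin{proof}
Let $|X|=n$. We count the traces $\{x\in X:x-y\in A\}$, and we may assume that $y\notin X$.

(1) Choose $x_0\in X$ maximizing $k=\ord(x_0-y)$. The trace is determined by $y$ modulo $2^{k+5}$, so there are at most $16$ traces for given $x_0$ and $k$. For given $x_0$, at most $9n$ values of $k$ are within distance $4$ of some $\ord(x-x_0)$. For any other $k$, the element $x-y$ has the same membership as $x-x_0$ if $\ord(x-x_0)<k$, and the same as $x_0-y$ otherwise. These values of $k$ give at most $2(n+1)$ traces together. The total is $O(n^2)$.

(2) A shattered set lies in an arc of length $1/10$, so we may work in $\R$. Let $x_0\in X$ be nearest to $y$, at distance $t$. The points with $|x-x_0|\leq2t$ form an interval of $X$ and satisfy $t\leq|x-y|\leq3t$, so the trace on them is a union of at most three intervals of $X$. For any other $x$, the number $x-y$ lies between $(x-x_0)/2$ and $3(x-x_0)/2$. Its membership is determined by the position of $y$ relative to at most two numbers depending only on $x$ and $x_0$. The total is again bounded by a fixed polynomial in $n$.
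\end{proof}

Let $I$ and $J$ be disjoint sets of size $s$, whose elements we also call rows and columns. A \emph{pair} is an element $ij$ of $I\times J$.

\begin{definition}
A \emph{system} in a group $G$ is a family $\bA=(A_{ij})_{ij\in I\times J}$ of subsets of $G$. A \emph{configuration} is a tuple $x\in G^{I\cup J}$. Its \emph{matrix} has entry $1$ at $ij$ if $x_i-x_j\in A_{ij}$, and entry $0$ otherwise. Once a set of \emph{legal} matrices has been specified, a configuration is called legal or illegal according to its matrix. Two systems $\bA$ and $\bB$ in a finite group are \emph{$\eps$-close} if $|A_e\triangle B_e|\leq\eps|G|$ for every pair $e$.
\end{definition}

A \emph{$4$-cycle} is a sequence of pairs $ij,i'j,i'j',ij'$ with $i\neq i'$ and $j\neq j'$. The differences of configurations along a $4$-cycle are exactly the solutions of $z_1-z_2+z_3-z_4=0$. Note also that replacing each $A_{ij}$ by $A_{ij}+\gamma_i-\gamma_j$ merely translates the configurations by $\gamma$, and so preserves the set of matrices that occur.

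\begin{definition}
A labelling of $I\times J$ by a finite set of labels is \emph{rich} if, for any set of at most $12$ vertices on one side and any labels prescribed for them, more than $12$ vertices on the other side are joined to them by pairs with these labels.
\end{definition}

For any finite set of labels, a random labelling is rich with high probability when $s$ is large. In a rich labelling, any set of vertices can be enlarged, up to a total of $12$, so that all pairs involving a new vertex have prescribed labels.

\begin{lemma}\label{cocycle}
Fix a label in a rich labelling. Suppose that the pairs with this label carry elements $c_{ij}$ of an abelian group, with alternating sum zero on every $4$-cycle of such pairs. Then $c_{ij}=c_i-c_j$ for some $(c_w)_{w\in I\cup J}$. If the $c_{ij}$ are real and $|c_{ij}|\leq\eps$, we may take $|c_w|\leq3\eps$.
\end{lemma}

\begin{proof}
For rows $i,i'$ put $c(i,i')=c_{ij}-c_{i'j}$, where $j$ is joined to both by the given label. By hypothesis this does not depend on $j$. Since one $j$ serves for any three rows, $c(i,i')+c(i',i'')=c(i,i'')$. Fix a row $i_0$ and put $c_i=c(i,i_0)$. Then $c_j=c_i-c_{ij}$ does not depend on $i$.
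\end{proof}

\section{Encoding a system by one pattern}\label{encoding}

Fix $s$ and a set of legal matrices. By the Sauer--Shelah lemma there is $D\geq\max(s,2)$ such that any union of $s^2+2$ families of VC-dimension at most $d_0$ has VC-dimension less than $D$.

\begin{definition}
A bipartite graph $F$ is \emph{$s$-typical} if:
\begin{enumerate}
\item[(a)] for any set of at most $D$ vertices on one side, each of its subsets is the trace of the neighbourhoods of more than $3sD$ vertices on the other side;
\item[(b)] the identity is the only map $h:V(F)\to V(F)$ that preserves or swaps the sides, has fibres of size at most $D$, and sends all but at most $s^2D^2$ edges to edges.
\end{enumerate}
\end{definition}

\begin{lemma}\label{typical}
Almost every bipartite graph is $s$-typical.
\end{lemma}

\begin{proof}
Property (a) follows from Chernoff's inequality and a union bound. For (b), let $F$ have $N\geq2$ vertices on each side. Fix a map $h$ that preserves or swaps the sides, has fibres of size at most $D$, and moves $m\geq1$ vertices. It moves at least $mN/4$ of the unordered row--column pairs; when it swaps the sides, this is because it fixes at most $N$ of them. The induced map on pairs has fibres of size at most $D^2$, so we can greedily choose $mN/(16D^2)$ disjoint couples $\{e,h(e)\}$ with $e\neq h(e)$. Independently for each couple, $e$ is an edge and $h(e)$ is not with probability $1/4$. For large $N$, the probability that this happens at most $s^2D^2$ times is at most $\exp(-cmN)$, where $c=c(D)>0$. There are at most $(2N)^{2m}$ maps moving $m$ vertices, and $\sum_{m\geq1}(2N)^{2m}\exp(-cmN)\to0$.
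\end{proof}

Let $F$ be $s$-typical, or let $F=U_d$ with $d\geq3s$, and put $\ell=|V(F)|$. For every illegal matrix $P$ take a copy $F_P$ of $F$, and identify $I$ and $J$ with sets of rows and columns on which $F_P$ has adjacency matrix $P$. For typical $F$ this is possible by (a). For $U_d$, number both $I$ and $J$ by $1,\ldots,s$, and use the first $s$ rows and the columns
\[
Y_j=\{i\leq s:P_{ij}=1\}\cup\{s+2j-1,\,s+2j\}.
\]
The other vertices of $F_P$ are \emph{private}: they belong to no other copy. Let $\cH$ be the union of the graphs $F_P$, with all pairs in $I\times J$ added as edges.

Now let $G$ be finite, and let $\Omega=-\Omega$ be a subset containing $0$. Let $\bA$ be a system of subsets of $\Omega$, and assume that $\Omega$ and all $A_{ij}$ have VC-dimension at most $d_0$ in $G$. Suppose that $(g_w)_{w\in V(\cH)}$ are elements of $G$ such that
\begin{equation}\label{indep}
\sum_wc_wg_w\notin\Omega^{(\ell)}\quad\text{for every non-zero integer vector $c$ with all }|c_w|\leq\ell.
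\end{equation}
Put $A_{uv}=\Omega$ for the edges of $\cH$ outside $I\times J$, and define
\begin{equation}\label{defA}
A=\bigcup_{uv\in E(\cH)}(g_u-g_v+A_{uv}).
\end{equation}
Here $u$ always denotes a row and $v$ a column. By \eqref{indep}, the sets $g_u-g_v+\Omega$ are pairwise disjoint, for edges and non-edges $uv$ alike.

\begin{lemma}\label{far}
Let $\Omega_0-\Omega_0\subset\Omega$ and $0<\eps<|\Omega_0|/(\ell^2|G|)$. If every system that is $\eps$-close to $\bA$ has an illegal configuration with coordinates in $\Omega_0$, then $A$ is $\eps$-far from $F$-free.
\end{lemma}

\begin{proof}
Let $|A\triangle B|\leq\eps|G|$. The system $B_{ij}=\Omega\cap(B-g_i+g_j)$ is $\eps$-close to $\bA$, so it has a configuration $x$ in $\Omega_0$ with an illegal matrix $P$. For the private vertices $w$ of $F_P$ choose $x_w\in\Omega_0$ uniformly and independently. The map $\phi(w)=g_w+x_w$ on $V(F_P)$ is injective by \eqref{indep}, and it has the correct adjacencies in $B$ on $I\times J$. For any other row--column pair $uv$ of $F_P$, the difference $\phi(u)-\phi(v)$ lies in $A$ exactly when $uv$ is an edge. It is uniformly distributed on a set of size $|\Omega_0|$, so it lies in $A\triangle B$ with probability less than $\ell^{-2}$. Hence some choice of $\phi$ bi-induces $F$ in $B$.
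\end{proof}

\begin{prop}\label{few}
Let $\delta$ be the probability that a uniformly random configuration in $G$ is illegal for $\bA$ and has all its differences $x_i-x_j$ in $\Omega^{(\ell)}$.
\begin{enumerate}
\item If $F$ is $s$-typical, then $t(F,A)\leq\delta$.
\item If $F=U_d$, with $d$ large in terms of $s$, and $\Omega$ is a subgroup, then $t(F,A)\leq d!\,\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\phi$ bi-induce $F$ in $A$. In case (2) we ignore the isolated column, so $F$ is connected in both cases. For each edge $ab$ of $F$ there is a unique edge $uv$ of $\cH$ with $\phi(a)-\phi(b)\in g_u-g_v+\Omega$. Assign to $ab$ the vector $\mathbf e_u-\mathbf e_v\in\Z^{V(\cH)}$. By \eqref{indep}, these vectors have alternating sum zero on every cycle of $F$. So they are the differences $\tau(a)-\tau(b)$ of a map $\tau:V(F)\to\Z^{V(\cH)}$, unique up to an additive constant. Call $\tau(a)$ the \emph{type} of the vertex $a$, and put $\xi(a)=\phi(a)-\sum_w\tau(a)_wg_w$. By connectedness all differences of values of $\xi$ lie in $\Omega^{(\ell)}$. Moreover, $ab$ is an edge of $F$ if and only if
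\begin{equation}\label{adj}
\tau(a)-\tau(b)=\mathbf e_u-\mathbf e_v\ \text{ and }\ \xi(a)-\xi(b)\in A_{uv}\quad\text{for some }uv\in E(\cH).
\end{equation}

Write $\tau=(\tau',\tau'')$, separating the coordinates indexed by the rows of $\cH$ from those indexed by its columns. A non-zero difference of two basis vectors determines both. Therefore:
\begin{itemize}
\item[$(*)$] if two vertices on the same side differ in $\tau'$, then all their common neighbours agree in $\tau'$, and likewise for $\tau''$.
\end{itemize}

(1) By (a), any $D$ vertices on one side are shattered. By \eqref{adj} and the choice of $D$, they cannot all have the same type. Any two rows have more than $D$ common neighbours, so by $(*)$ they agree in $\tau'$ or in $\tau''$. It follows that one of $\tau'$, $\tau''$ is constant on all rows. Similarly one of them is constant on all columns. It cannot be the same one, for then two rows of different types would have all their common neighbours of one type.

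Subtracting a constant, we may assume that $\tau''$ vanishes on rows and $\tau'$ on columns, or the other way round. Then $\tau(a)=\mathbf e_{h(a)}$ for all vertices $a$, or $\tau(a)=-\mathbf e_{h(a)}$ for all vertices $a$, where $h:F\to\cH$ is a graph homomorphism that preserves or swaps the sides and has fibres of size less than $D$. At most $2sD$ vertices are sent to $I\cup J$. By (a) the others span a connected graph, so the image of $h$ lies in a single $F_P$. At most $s^2D^2$ edges are sent to $I\times J$. By (b), $h$ is the identification of $F$ with $F_P$.

Hence the configuration $(\phi(w)-g_w)_{w\in I\cup J}$, which is the restriction of $\xi$, has matrix $P$ and differences in $\Omega^{(\ell)}$. For fixed $P$ and uniformly random $\phi$, this configuration is uniformly random. Summing over $P$ gives $t(F,A)\leq\delta$.

(2) Consider the columns of one type, and divide the rows into at most $s^2+2$ classes according to the set that appears in \eqref{adj}, if any. Applying the Sauer--Shelah lemma in each class, we see that there are at most $(d+1)^{d_0(s^2+2)}$ columns of this type. So for large $d$, any $2^{d-2}$ columns have more than $2^{s^2}d$ types. Note that $\cH$ has at most $2^{s^2}d$ rows.

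As before, one of $\tau'$, $\tau''$ is constant on the rows. Since $\Omega$ is a subgroup, the second condition in \eqref{adj} is automatic outside $I\times J$. Two rows of the same type could therefore be separated only by columns of at most $s^2$ types, so all rows have different types. If $\tau'$ were constant on the rows, then by $(*)$ the common neighbours of two rows would have at most $2^{s^2}d$ types. Thus $\tau''$ is constant on the rows and $\tau'$ is injective on them.

Normalize $\tau''$ to vanish on the rows and $\tau'$ to vanish on the column $\{1,\ldots,d\}$. By $(*)$, $\tau'$ vanishes on every column with at least two neighbours. On the rows and on these columns we have $\tau(a)=\mathbf e_{h(a)}$ for a homomorphism $h$ into $\cH$. Two rows cannot be sent to private rows of different copies, since their common neighbours would be sent to $J$. So $h$ maps the rows bijectively onto those of some $F_P$. After composing $\phi$ with one of the $d!$ automorphisms of $U_d$, this bijection is the identity.

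The column $Y_j$ is adjacent to the private rows $s+2j-1$ and $s+2j$, so $h(Y_j)$ is a column of $F_P$. It is not private, since by \eqref{adj} its neighbourhood in $F_P$ would then be $Y_j$, which is that of the column $j$. The only member of $J$ adjacent to the row $s+2j$ is $j$, so $h(Y_j)=j$. We conclude as in (1).
\end{proof}

\section{A dyadic construction}\label{dyadic}

For $r\in\Z/4\Z$ and $0\neq a\in\Z/16\Z$, consider the sets of integers
\begin{align*}
S_{r,a}&=\{2^kt:k\geq0,\ k\equiv r\ (\mathrm{mod}\ 4),\ t\equiv a\ (\mathrm{mod}\ 16)\},\\
T_r&=\{2^kt:k\geq0,\ k\equiv r\ (\mathrm{mod}\ 4),\ t\equiv17,18,\ldots,31\ (\mathrm{mod}\ 32)\}.
\end{align*}
For fixed $r$, an integer has at most one expression $2^kt$ with $k\equiv r\pmod4$ and $16\nmid t$. So $S_{r,a}$ prescribes four binary digits and $T_r$ reads the next one.

Fix a rich labelling of $I\times J$ by these sets. It is a system in $\Z$, and we declare the matrices of its configurations to be the legal ones. For $n\geq8$, define a system $\bA^n$ in $\Z/2^n\Z$ by deleting the multiples of $2^{n-4}$ from each set and reducing modulo $2^n$. For the remaining integers, membership depends only on the residue modulo $2^n$. Thus a configuration in $\Z/2^n\Z$ is legal unless one of its differences is divisible by $2^{n-4}$. The proportion of illegal configurations is therefore at most $16s^2/2^n$.

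\begin{prop}\label{dyadicprop}
Every system in $G=\Z/2^n\Z$ that is $(1/200)$-close to $\bA^n$ has an illegal configuration.
\end{prop}

\begin{proof}
For $0\leq k\leq n-4$ consider the following statement.
\begin{itemize}
\item[$(H_k)$] There is a system $\bB$ in $G$ with no illegal configuration such that, whenever $e$ has label $S_{k,a}$, the set $B_e$ contains more than $11/12$ of the coset $2^ka+2^{k+4}G$.
\end{itemize}
A counterexample to the proposition gives $(H_0)$, because $16/200<1/12$. We show that $(H_k)$ implies $k\leq n-5$ and $(H_{k+1})$, which is absurd. Fix $\bB$ as in $(H_k)$.

\begin{claim*}
Take two rows and two columns, and give each of these vertices a value $x_w=2^kt_w\in G$. There are $k'\equiv k\pmod4$ and integers $t'_w\equiv t_w\pmod{16}$ such that, for each of the four pairs $ij$,
\[
x_i-x_j\in B_{ij}\iff2^{k'}(t'_i-t'_j)\text{ belongs to the label of }ij.
\]
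\end{claim*}

\begin{proof}[Proof of Claim]
We add auxiliary rows $u,u'$ and columns $v,v'$. Consider the five $4$-cycles
\begin{equation}\label{cycles}
\{u,u'\}\times\{v,v'\},\qquad\{i,u\}\times\{v,v'\},\qquad\{u,u'\}\times\{j,v\},
\end{equation}
where $i$ and $j$ range over the given rows and columns. Choose $t_v,t_{v'},t_u,t_{u'}$ modulo $16$, distinct from each other and from the given residues, so that in each of these cycles the two rows and the two columns have different sums. Choosing them in this order, we must avoid at most ten residues each time. In each cycle, the alternating sum of the four differences has no non-empty proper subsum that vanishes modulo $16$. Indeed, up to sign, such a subsum is the difference of two residues or the difference between the row sum and the column sum.

By richness, choose the auxiliary vertices so that each of the twelve pairs $ww'$ involving one of them has label $S_{k,t_w-t_{w'}}$. Give each auxiliary vertex $w$ a uniformly random value $x_w\in2^kt_w+2^{k+4}G$. Each of the twelve differences is uniform in its coset, so for some choice they all lie in the corresponding sets of $\bB$. Extend $x$ arbitrarily to a configuration. It is legal, so some configuration $y$ in $\Z$ has the same matrix.

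For each of the twelve pairs, $y_w-y_{w'}$ is $2^{k_{ww'}}$ times an integer congruent to $t_w-t_{w'}$ modulo $16$, where $k_{ww'}\equiv k\pmod4$. In each cycle \eqref{cycles}, the pairs with least exponent give a subsum that vanishes modulo $16$. So the four exponents are equal. Every one of these cycles shares a pair with the first, so all twelve exponents equal some $k'$. After translating $y$ so that $y_v=2^{k'}t_v$, we have $y_w\equiv2^{k'}t_w\pmod{2^{k'+4}}$ for all eight vertices.
\end{proof}

Let $X=2^kG\setminus2^{k+4}G$. For a pair $e$ with label $T_k$, define $f_e:X\to\Z/32\Z$ by
\[
f_e(2^kt)=\bar t+16\cdot1_{B_e}(2^kt),
\]
where $\bar t\in\{1,\ldots,15\}$ is the residue of $t$. In the situation of the claim, the definition of $T_k$ gives
\begin{equation}\label{read}
f_{ij}(x_i-x_j)\equiv t'_i-t'_j\pmod{32}
\end{equation}
whenever $ij$ has label $T_k$ and $x_i-x_j\in X$. Hence, on a $4$-cycle $e_1,\ldots,e_4$ with all labels $T_k$,
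\begin{equation}\label{pexider}
f_{e_1}(z_1)-f_{e_2}(z_2)+f_{e_3}(z_3)-f_{e_4}(z_4)=0
\end{equation}
for all $z_1,\ldots,z_4\in X$ with $z_1-z_2+z_3-z_4=0$.

Every pair $e_1$ with label $T_k$ begins such a cycle, and any $15$ translates of $X$ in $2^kG$ have a common point. If $z,z+h,z',z'+h\in X$, choose $z_3,z_4\in X$ with $z_4-z_3=z-z'$. Two applications of \eqref{pexider} give
\[
f_{e_1}(z+h)-f_{e_1}(z)=f_{e_2}(z'+h)-f_{e_2}(z').
\]
So the left side is a function $\psi(h)$ of $h\in2^kG$ alone. Choosing $z$ with $z,z+h,z+h+h'\in X$ shows that $\psi:2^kG\to\Z/32\Z$ is a homomorphism. As $\psi(2^k)\equiv1\pmod{16}$, it is onto. Therefore $k\leq n-5$.

Moreover $\psi(2^{k+1})=2$. So for every pair $e$ with label $T_k$ there is $c_e\in\Z/2\Z$ such that $f_e(2^kt)=t+16c_e$ for all even $t$ not divisible by $16$. By \eqref{pexider} with $z_1=\dots=z_4=2^{k+1}$ and Lemma \ref{cocycle}, we have $c_{ij}\equiv c_i-c_j\pmod2$ for some integers $c_w$. Replace every set $B_{ij}$ by $B_{ij}+2^{k+4}(c_i-c_j)$. The new system still witnesses $(H_k)$, so the claim applies to it, and now
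\begin{equation}\label{standard}
f_e(2^kt)=t\quad\text{for all even $t$ not divisible by $16$.}
\end{equation}

Finally let $ij$ have label $S_{k+1,a}$, and let $t\equiv2a\pmod{32}$. Choose $i',j'$ so that $ij'$, $i'j'$ and $i'j$ have label $T_k$. Put $t_i=t$ and $t_j=0$, and choose even $t_{j'}$ and $t_{i'}$ so that the differences on these three pairs are not divisible by $16$. Apply the claim. By \eqref{read} and \eqref{standard},
\[
t'_i-t'_j=(t'_i-t'_{j'})-(t'_{i'}-t'_{j'})+(t'_{i'}-t'_j)\equiv t\equiv2a\pmod{32}.
\]
Thus $2^{k'}(t'_i-t'_j)\in S_{k+1,a}$, and so $2^kt\in B_{ij}$. We have shown that $B_{ij}$ contains all of $2^{k+1}a+2^{k+5}G$, which proves $(H_{k+1})$.
\end{proof}

\section{Computations on the circle}\label{circle}

A \emph{counter machine} has finitely many states and counters $1,\ldots,c$. In state $q$ it tests whether a specified counter $\iota(q)$ is zero, adds a vector $\Delta(q)\in\{-1,0,1\}^c$ to the counters, and moves to a state determined by $q$ and the result of the test. The state $\halt$ is followed by itself and changes nothing. The \emph{run} on input $m\geq0$ starts in a fixed state with counters $(m,0,\ldots,0)$.

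\begin{fact}[{\cite{Mi67}}]\label{minsky}
There is a counter machine whose counters are non-negative in every run, and for which the set of inputs whose run reaches $\halt$ is not computable.
\end{fact}

Fix such a machine, and add a counter with index $0$ that is always zero. Let $0<\eta<1/10$, $W=10^8$ and $r_k=100^{-k-1}\eta/W$. Consider a run with state $q_k$ and counters $n_{k,0},\ldots,n_{k,c}$ at step $k\geq0$. Put
\[
\theta_k(l,b)=(W+b\,2^{-n_{k,l}})\,r_{k+1},
\]
for integers $0\leq b\leq10W$ if $l=0$, and $0\leq b\leq4000$ if $1\leq l\leq c$. We use finitely many labels $Z$, $T_{l,b}$ and $S_{q,a}$, where $q$ is a state and $a$ is an integer with $2W\leq a\leq10W$. The run interprets them as the following subsets of $(0,\eta)$:
\begin{gather*}
Z=(0,Wr_0),\qquad T_{l,b}=\bigcup_{k\geq0}\bigl(\theta_k(l,b),\,2\theta_k(l,b)\bigr),\\
S_{q,a}=\bigcup_{k:\,q_k=q}\bigl((a-1)r_k,\,(a+1)r_k\bigr).
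\end{gather*}
Since $W\leq\theta_k(l,b)/r_{k+1}\leq11W$, we have $2\theta_{k+1}(l,b)<\theta_k(l,b)/4$. So Lemma \ref{vc}(2) applies to all these sets.

Fix a rich labelling by these labels. Each run then gives a system in $\R$. We declare a matrix legal if it is the matrix of a real configuration for some run, and it has entry $0$ at every pair with a label $S_{\halt,a}$. By scaling, this notion does not depend on $\eta$. For a homomorphism $\chi:G\to\R/\Z$, let $\bA^{m,\chi}$ be the preimage under $\chi$ of the system given by the run on input $m$, reduced modulo $1$.

\begin{prop}\label{circleprop}
Suppose that the machine halts on input $m$, and let $\eps=2^{-m}r_0/W^2$. If $G$ is finite and the order of $\chi$ is large enough in terms of $m$ and $\eta$, then every system that is $\eps$-close to $\bA^{m,\chi}$ has an illegal configuration with coordinates in $\chi^{-1}(-\eta/2,\eta/2)$.
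\end{prop}

\begin{proof}
Otherwise, take an ultraproduct of counterexamples in which the order of the character tends to infinity. We obtain a group $G$ with its Loeb measure, a system $\bB$, and, by taking standard parts, a surjective measure-preserving homomorphism $\chi:G\to\R/\Z$. Write $z^\circ\in[-1/2,1/2)$ for the representative of $\chi(z)$. Each $B_e$ differs from the corresponding set of $\bA^{m,\chi}$ in measure at most $\eps$, since the labels have countable boundary. Every configuration with all $|x_w^\circ|<\eta/2$ is legal. We will only use configurations with $|x_w^\circ|<\eta/4$, unspecified coordinates being $0$.

From now on $q_k$ and $n_{k,l}$ refer to the run on input $m$. For $0<\rho\leq2r_0$, say that \emph{step $k$ is visible at scale $\rho$} if, for every pair $e$ with a label $S_{q_k,a}$, the set of $z\notin B_e$ with $|z^\circ-a\rho|<\rho$ has measure less than $\rho/100$. Step $0$ is visible at scale $r_0$. A step with state $\halt$ is not visible at any scale, as that would give an illegal configuration. We reach a contradiction by showing that every step is visible.

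\begin{claim}\label{lift}
Let step $k$ be visible at scale $\rho$, and give at most eight vertices values $x_w$ with $|x_w^\circ|\leq W\rho$. There are a run, a step $k'$ of that run with state $q_k$, and real numbers $y_w$ such that, for every pair $ij$ of the given vertices,
\[
\left|\frac{y_i-y_j}{r_{k'}}-\frac{(x_i-x_j)^\circ}{\rho}\right|<4,
\]
and $x_i-x_j\in B_{ij}$ if and only if $y_i-y_j$ belongs to the label of $ij$ in that run.
\end{claim}

\begin{proof}[Proof of Claim \ref{lift}]
Let $a_w$ be an integer nearest to $x_w^\circ/\rho$. Add rows $u,u'$ and columns $v,v'$ with
\[
a_u=3W,\quad a_{u'}=5W,\quad a_v=-3W,\quad a_{v'}=-5W,
\]
so that every pair $ww'$ involving a new vertex has label $S_{q_k,a_w-a_{w'}}$. Choose the values of the new vertices one at a time, with $|x_w^\circ/\rho-a_w|<1/4$, so that the differences on all these pairs lie in the corresponding sets of $\bB$. Each choice is made in a set of measure $\rho/2$ and must avoid at most ten sets of measure less than $\rho/100$, so this is possible.

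By legality, a real configuration $y$ has the same matrix for some run. For each pair $ww'$ involving a new vertex, that run has a step $k_{ww'}$ with state $q_k$ such that $(y_w-y_{w'})/r_{k_{ww'}}$ is at distance less than $1$ from $a_w-a_{w'}$. In each cycle of the form \eqref{cycles}, every non-empty proper subsum of the alternating sum of the numbers $a_w-a_{w'}$ has absolute value at least $2W$. If the least step in the cycle were not attained four times, the corresponding subsum would have absolute value at most $3+3(10W+1)/100<W$. So all $k_{ww'}$ equal some $k'$. The estimate follows from $y_i-y_j=(y_i-y_v)-(y_u-y_v)+(y_u-y_j)$.
\end{proof}

A \emph{marker} is the symbol $Z$ or a triple $(l,b,\sigma)$ with $\sigma\in\{0,1\}$. Its label is $Z$ or $T_{l,b}$ respectively, and its \emph{position} at step $k'$ of a run is $0$ or $\theta_{k'+\sigma}(l,b)$. Put $\nu=0$ for $Z$, $\nu=(W+b)/100^{\sigma+1}$ if $l=0$, and $\nu=W/100^{\sigma+1}$ if $l\geq1$. Then $0\leq\nu<W/9$. At every step $k'$ of every run, the position $p$ satisfies $|p/r_{k'}-\nu|\leq40$, and
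\begin{equation}\label{threshold}
\text{if }|y-p|<5000\,r_{k'},\text{ then $y$ belongs to the label if and only if }y>p.
\end{equation}

\begin{claim}\label{jump}
Let step $k$ be visible at scale $\rho$. For each marker and each pair $e$ with its label there is a number $\alpha$, called the \emph{jump}, such that $|\alpha/\rho-\nu|\leq44$ and
\[
z\in B_e\iff z^\circ>\alpha\qquad\text{whenever }|z^\circ/\rho-\nu|\leq4000\text{ and }z^\circ\neq\alpha.
\]
Suppose that the positions of four markers satisfy $p_1+p_3=p_2+p_4$ at every step with state $q_k$ of every run. Then $\alpha_1+\alpha_3=\alpha_2+\alpha_4$ on every $4$-cycle that has their labels in this order.
\end{claim}

\begin{proof}[Proof of Claim \ref{jump}]
Consider the elements $z$ with $|z^\circ/\rho-\nu|\leq4000$. By Claim \ref{lift} and \eqref{threshold}, those with $z^\circ/\rho\geq\nu+44$ lie in $B_e$, and those with $z^\circ/\rho\leq\nu-44$ do not. In this range, let $\alpha$ be the infimum of $z^\circ$ over $z\in B_e$, and let $\beta$ be the supremum over $z\notin B_e$. As $\chi$ is onto, $(\nu-44)\rho\leq\alpha\leq\beta\leq(\nu+44)\rho$.

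On a cycle $e_1,\ldots,e_4$ as in the statement, take $z_1\in B_{e_1}$, $z_2\notin B_{e_2}$ and $z_3\in B_{e_3}$ with $z_1^\circ,z_2^\circ,z_3^\circ$ arbitrarily close to $\alpha_1,\beta_2,\alpha_3$, and put $z_4=z_1-z_2+z_3$. Apply Claim \ref{lift} to values with these differences. The resulting real differences $y_1,y_2,y_3$ are within $90r_{k'}$ of $p_1,p_2,p_3$. By \eqref{threshold} we have $y_1>p_1$, $y_2\leq p_2$ and $y_3>p_3$. Hence $0<y_4-p_4<270r_{k'}$, so $z_4$ lies in $B_{e_4}$ and in the range considered. This proves that
\[
\alpha_4+\beta_2\leq\alpha_1+\alpha_3.
\]
Adding the four cyclic rotations of this inequality gives $\beta_1+\dots+\beta_4\leq\alpha_1+\dots+\alpha_4$. So $\alpha=\beta$ on all four pairs, and all four inequalities are equalities. Every pair lies on a cycle with four equal labels, to which we may attach four equal markers. Both assertions follow.
\end{proof}

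Observe that the jump is the only point of its range at which membership in $B_e$ switches. Thus a switching point found at one scale is also the jump at any other scale whose range contains it in its interior.

Apply Claim \ref{jump} to step $0$ at scale $r_0$. By closeness, the jumps of $Z$ are within $\eps$ of $0$, and those of $(l,b,0)$ are within $\eps$ of $\theta_0(l,b)$. By Lemma \ref{cocycle}, the jumps of $Z$ have the form $c_i-c_j$ with $|c_w|\leq3\eps$. Choose $\gamma_w$ with $\gamma_w^\circ=c_w$, and replace every $B_{ij}$ by $B_{ij}-\gamma_i+\gamma_j$. Configurations with $|x_w^\circ|<\eta/4$ remain legal, so both claims remain valid. The jumps of $Z$ are now $0$, and those of $(l,b,0)$ are within $7\eps$ of $\theta_0(l,b)$. Step $0$ is visible at scale $r_0$, with exceptional sets of measure at most $7\eps$.

Suppose now that some step $k$ is visible at some scale. Two pairs with label $T_{l,b}$ that share a vertex lie on a $4$-cycle whose other labels are $Z$, and the pairs with label $T_{l,b}$ form a connected graph. By Claim \ref{jump}, the jump therefore depends only on the marker; denote it by $\alpha(l,b,\sigma)$. At every step of every run we have
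\begin{gather*}
\theta(l,b-1)+\theta(l,b+1)=2\theta(l,b),\\
\theta(l,0)+0=\theta(0,0)+0,\qquad2\theta(0,0)=\theta(0,W)+0,
\end{gather*}
and at every step $k'$ with state $q_k$ we have
\[
\theta_{k'}(l,1)+\theta_{k'+1}(l,0)=\theta_{k'}(l,0)+\theta_{k'+1}\bigl(l,100\cdot2^{\Delta_l(q_k)}\bigr).
\]
By richness and Claim \ref{jump}, the jumps satisfy the same relations. So there are numbers $t_{l,\sigma}$ with
\begin{equation}\label{update}
\alpha(l,b,\sigma)=Wt_{0,\sigma}+b\,t_{l,\sigma}\qquad\text{and}\qquad t_{l,1}=2^{-\Delta_l(q_k)}\,t_{l,0}/100.
\end{equation}

For step $0$ at scale $r_0$ we have $|t_{l,0}-2^{-n_{0,l}}r_1|\leq14\eps$. Using these particular values, define once and for all
\[
\rho_k=100^{1-k}t_{0,0}\qquad\text{and}\qquad\kappa_l=2^{n_{0,l}}t_{l,0}/t_{0,0}.
\]
Then $|\rho_0-r_0|\leq1400\eps$, $\kappa_0=1$ and $|\kappa_l-1|<1/10$.

\begin{claim}\label{run}
Every step $k$ is visible at scale $\rho_k$, and the jump of the marker $(l,b,0)$ at that scale is $(W+b\,\kappa_l\,2^{-n_{k,l}})\rho_{k+1}$.
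\end{claim}

\begin{proof}[Proof of Claim \ref{run}]
The stated number is within $44\rho_k$ of $\nu\rho_k$. So, given visibility, the second assertion only requires that membership switches there. For $k=0$ this holds by definition. Visibility also holds, because the exceptional sets have measure at most $7\eps+22W\cdot1400\eps<\rho_0/100$.

Assume the claim for $k$. By \eqref{update}, membership switches at the points required for $k+1$. It remains to prove visibility. Let $ij$ have label $S_{q_{k+1},a}$ and let $|z^\circ-a\rho_{k+1}|<\rho_{k+1}$. We show that $z\in B_{ij}$. Put $x_i=z$ and $x_j=0$, and choose $\gamma$ with $\gamma^\circ>0$ very small.

Join $i$ to $j$ by two internally disjoint paths of three pairs each. The first has labels $T_{0,a-1-W},Z,Z$ and differences $z-2\gamma,-\gamma,\gamma$. The second has labels $T_{0,a+1-W},Z,Z$ and differences $z+2\gamma,\gamma,-\gamma$. The markers $(0,a\pm1-W,0)$ have jumps $(a\pm1)\rho_{k+1}$, so the entries of the matrix are $1,0,1$ along the first path and $0,1,0$ along the second. Take one further pair, disjoint from both paths, with label $T_{\iota(q_k),4000}$ and with a difference $z_*$ such that $z_*^\circ=(W/100+30)\rho_k$. Its jump exceeds $(W/100+36)\rho_k$ if $n_{k,\iota(q_k)}=0$, and is less than $(W/100+22)\rho_k$ otherwise. So its entry is $0$ exactly when the tested counter is zero.

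Apply Claim \ref{lift} to these eight vertices. On the last pair, the real difference divided by $r_{k'}$ lies between $W/100+26$ and $W/100+34$. The position of the marker divided by $r_{k'}$ is $W/100+40$ if the tested counter of the new run is zero, and at most $W/100+20$ otherwise. Thus the test has the same result in both runs, and the state of the new run at step $k'+1$ is $q_{k+1}$. By \eqref{threshold}, the entries along the two paths give
\[
(a-1)r_{k'+1}<y_i-y_j<(a+1)r_{k'+1}.
\]
Hence $y_i-y_j\in S_{q_{k+1},a}$, and so $z\in B_{ij}$.
\end{proof}

Since the machine halts on input $m$, Claim \ref{run} gives the desired contradiction.
\end{proof}

\section{Failure of removal in finite groups}\label{applications}

We now combine the two constructions with the encoding of Section \ref{encoding}.

\begin{theorem}\label{thmA}
The following holds for almost every bipartite graph $F$, and for $F=U_d$ whenever $d$ is large enough. There are $\eps,C>0$ such that, for all large $n$, the group $G=\Z/2^n\Z$ has a subset $A$ that is $\eps$-far from $F$-free and satisfies $t(F,A)\leq C/|G|$.
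\end{theorem}

\begin{proof}
Take $s$ and the legal matrices from Section \ref{dyadic}. By Lemma \ref{typical}, we may assume that $F$ is $s$-typical or that $F=U_d$ with $d$ large. Number the vertices of $\cH$ from $0$, put $g_w=(2\ell+1)^w$, and choose $a$ with $2^a>(2\ell+1)^{|V(\cH)|}$. For $n\geq a+8$ let $\Omega=\Omega_0=2^aG$. Then \eqref{indep} holds.

Place the system $\bA^{n-a}$ in $\Omega$ by multiplying by $2^a$. The preimages of its sets in $\Z$ satisfy Lemma \ref{vc}(1), so we can define $A$ by \eqref{defA}. By Proposition \ref{dyadicprop}, applied in $\Omega$, and Lemma \ref{far}, the set $A$ is $\eps$-far from $F$-free for $\eps=2^{-a}/(200\ell^2)$. A configuration with all differences in $\Omega$ is a translate of a configuration in $\Omega$. So Proposition \ref{few} applies with $\delta\leq16s^22^a/|G|$.
\end{proof}

\begin{remark}\label{generic}
Discarding degenerate copies does not restore removal. Let $p$ be a large prime, and consider $A\times\Z/p\Z$ in the cyclic group $G\times\Z/p\Z$. It has the same density of $F$ as $A$. Let $B$ differ from it on at most $\eps p|G|/2$ elements. Choose $g'_w\in\Z/p\Z$ uniformly and independently for $w\in V(\cH)$. Let $B^*\subset G$ agree on each coset $g_u-g_v+\Omega$ with the fibre of $B$ over $g'_u-g'_v$, and agree with $A$ elsewhere. With probability at least $1/2$ we have $|A\triangle B^*|\leq\eps|G|$. In that case the copy $\phi$ found in the proof of Lemma \ref{far} lifts to a copy $w\mapsto(\phi(w),g'_w)$ in $B$. Hence $B$ contains copies of $F$ whose differences avoid any given set of $o(p)$ elements, and whose vertices satisfy none of any fixed finite list of non-trivial linear relations.
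\end{remark}

\begin{theorem}\label{thmB}
Almost every bipartite graph $F$ has the following property. For every computable function $f:\Z_{>0}\to\Z_{>0}$ there is $M$ such that every finite abelian group of sufficiently large exponent has a subset $A$ that is $(1/M)$-far from $F$-free and satisfies $t(F,A)<1/f(M)$.
\end{theorem}

\begin{proof}
Take $s$ and the legal matrices from Section \ref{circle}, and let $F$ be $s$-typical. Choose real numbers $(\gamma_w)_{w\in V(\cH)}$ that, together with $1$, are linearly independent over $\mathbb Q$. Fix a positive $\eta<1/(10\ell)$ so small that every non-trivial integer combination of them with coefficients of absolute value at most $\ell$ is at distance more than $2\ell\eta$ from $\Z$. Fix an integer $K>\ell^2W^2/r_0$.

Suppose that the run on input $m$ first reaches $\halt$ at step $k(m)$. Let $G$ have exponent sufficiently large in terms of $F$ and $m$, and let $\chi:G\to\R/\Z$ have order equal to the exponent. Put $\Omega=\chi^{-1}(-\eta,\eta)$ and $\Omega_0=\chi^{-1}(-\eta/2,\eta/2)$. Then $\Omega$ has VC-dimension at most $3$, and $|\Omega_0|\geq\eta|G|/2$. Choosing $g_w$ with $\chi(g_w)$ close enough to $\gamma_w$ gives \eqref{indep}. Define $A$ by \eqref{defA} from the system $\bA^{m,\chi}$. By Proposition \ref{circleprop} and Lemma \ref{far}, it is $1/(K2^m)$-far from $F$-free.

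If a configuration has all its differences in $\Omega^{(\ell)}$, then its image under $\chi$ lifts to a real configuration with the same matrix. It can therefore be illegal only if $\chi$ sends one of its differences into a set $S_{\halt,a}\subset(0,100^{-k(m)})$. By Proposition \ref{few},
\[
t(F,A)\leq s^2\,100^{-k(m)}.
\]
If $100^{k(m)}\leq s^2f(K2^m)$ held for every halting input $m$, we could decide halting by running the machine for a computable number of steps. By Fact \ref{minsky} this inequality fails for some halting input $m$, and we take $M=K2^m$.
\end{proof}

\section{Almost NIP sets}\label{nip}

In this section $F$ is any bipartite graph and $\ell=|V(F)|$. Changing the sign of the columns, we express patterns by sums instead of differences. For a subset $A$ of a finite group $G$, put
\[
\Stab_\delta=\{x\in G:|A\triangle(A+x)|\leq\delta|G|\}.
\]
These sets are symmetric, and $\Stab_\delta+\Stab_{\delta'}\subset\Stab_{\delta+\delta'}$. The next lemma is essentially contained in \cite[Section 3]{AFZ}.

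\begin{lemma}\label{stab}
There is $C_1=C_1(F)$ such that, if $0<\delta<1/2$ and $t(F,A)\leq\delta^{C_1}$, then $|\Stab_\delta|\geq\delta^{C_1}|G|$.
\end{lemma}

\begin{proof}
Suppose that $|\Stab_\delta|<\delta^{C_1}|G|$. Let $m=\lceil K\delta^{-2}\rceil$ and $M=(m+1)^\ell+1$, and choose $x_1,\ldots,x_M,y_1,\ldots,y_m$ uniformly and independently. Two given sets $\{j:x_i+y_j\in A\}$ coincide with probability at most $\delta^{C_1}+e^{-\delta m}$. If first $K$ and then $C_1$ are chosen large in terms of $\ell$, all $M$ sets are distinct with probability at least $1/2$. They then shatter $\ell$ indices, so $F$ is bi-induced on distinct indices. Hence $t(F,A)\geq M^{-\ell}/2>\delta^{C_1}$.
\end{proof}

A \emph{coset progression of rank $k$} is a set $P=H+\{\sum_{i=1}^kn_ig_i:|n_i|<L_i\}$, where $H$ is a subgroup and the $L_i$ are positive integers.

\begin{fact}[{\cite{GR07,Sa12}}]\label{BR}
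If $S$ is a non-empty finite subset of an abelian group and $|S+S|\leq K|S|$, then $S+S-S-S$ contains a coset progression $P$ of rank $O_K(1)$ with $|S|=O_K(|P|)$.
\end{fact}

The following rounding map replaces the complementary subgroup used in \cite{AFZ}. It is a homomorphism up to a bounded number of carries.

\begin{lemma}\label{round}
Let $P$ be a coset progression of rank $k$ in a finite group $G$, and assume that $g_1,\ldots,g_k$ generate $G$. There is a map $\psi:G\to G$ such that:
\begin{enumerate}
\item $x-\psi(x)\in P$ for all $x$;
\item $|\psi(G)|=O_k\bigl((|G|/|P|)^k\bigr)$;
\item $\psi(x+y)-\psi(x)-\psi(y)$ is determined by the truth values of $O_k(1)$ inequalities of the form $\alpha(x)+\alpha(y)\geq c$, with $\alpha:G\to\R$ and $c\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi:\Z^k\to G$ send $n$ to $\sum n_ig_i$, let $\Lambda=\pi^{-1}(H)$, and use the norm $\max_i|n_i|/L_i$. The set $Q=H+\{\pi(n):\|n\|\leq1\}$ is symmetric, generates $G$ and contains $P$. Its translates by every third point of a geodesic in its Cayley graph are disjoint, so this graph has diameter at most $R=3|G|/|P|$. Thus every point of $\Z^k$ is within distance $R$ of $\Lambda$. Approximating the points of a path in $\Z^k$ by points of $\Lambda$, we see that $\Lambda$ is generated by vectors of norm at most $2R+1$. A lattice of rank $k$ with $k$ independent vectors of norm at most $2R+1$ has a basis $b_1,\ldots,b_k$ of norm at most $k(2R+1)$ \cite[Chapter V]{Ca59}.

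For $x\in G$, let $\tilde x=\sum_j\alpha_j(x)b_j$ be the unique point of $\Z^k$ with $\pi(\tilde x)\in x+H$ and all $\alpha_j(x)\in[0,1)$. Put
\[
\psi(x)=\sum_iL_i\lfloor\tilde x_i/L_i\rfloor\,g_i.
\]
Properties (1) and (2) are immediate. The point associated with $x+y$ is $\tilde x+\tilde y-\lambda$, where $\lambda$ is the sum of the $b_j$ with $\alpha_j(x)+\alpha_j(y)\geq1$. For each of the $2^k$ values of $\lambda$, the integer
\[
\lfloor(\tilde x_i+\tilde y_i-\lambda_i)/L_i\rfloor-\lfloor\tilde x_i/L_i\rfloor-\lfloor\tilde y_i/L_i\rfloor
\]
is determined by comparing the sum of the fractional parts of $\tilde x_i/L_i$ and $\tilde y_i/L_i$ with two constants. This proves (3).
\end{proof}

\begin{theorem}\label{thmC}
For every bipartite graph $F$ and every $r$ there are $C$ and $d$ with the following property. If $G$ is a finite abelian group generated by $r$ elements, $0<\eps<1/2$, and $A\subset G$ satisfies $t(F,A)\leq\eps^C$, then there is a $d$-NIP set $B$ with $|A\triangle B|\leq\eps|G|$.
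\end{theorem}

\begin{proof}
Implied constants depend only on $F$ and $r$, and $C$ is chosen last. By Lemma \ref{stab}, $|\Stab_{\eps^8}|\geq\eps^{8C_1}|G|$. There are at least $4\log_2(1/\eps)$ numbers of the form $\eta=2^j\eps^8\leq\eps/8$ with $j\geq0$, so one of them satisfies $|\Stab_{2\eta}|\leq4^{C_1}|\Stab_\eta|$. Fact \ref{BR} gives a coset progression $P\subset\Stab_{\eps/2}$ of rank $O(1)$ and size at least $\eps^{O(1)}|G|$. Add $r$ generators of $G$ to its list, with $L_i=1$, and let $\psi$ be given by Lemma \ref{round}. Let $\Gamma$ be the set of values of $\psi(x+y)-\psi(x)-\psi(y)$, and let $\Sigma=\psi(G)+\psi(G)+\Gamma$. Then $|\Gamma|=O(1)$ and $|\Sigma|\leq\eps^{-O(1)}$.

Put $\delta=1/(10\ell^2|\Sigma|)$. Call $z\in G$ \emph{good} if, for independent uniform $h,h'\in\Stab_\delta$, the probability that $1_A(z+h+h')\neq1_A(z)$ is at most $1/(2\ell^2)$. The average of this probability over $z$ is at most $2\delta$, so at most $4\ell^2\delta|G|$ elements are not good. No map bi-induces $F$ in $A$ with all its sums good. Otherwise, adding independent elements of $\Stab_\delta$ to its values would preserve the pattern with probability at least $1/2$, and Lemma \ref{stab} would give $t(F,A)\geq\delta^{C_1\ell}/2>\eps^C$.

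Choose $z\in G$ uniformly, and let
\[
B=\{z+x:z+\psi(x)\in A\}.
\]
Since $x-\psi(x)\in\Stab_{\eps/2}$, the expectation of $|A\triangle B|$ is at most $\eps|G|/2$. So $|A\triangle B|\leq\eps|G|$ with probability at least $1/2$. All elements of $z+\Sigma$ are good with probability at least $3/5$. Fix $z$ with both properties.

For each $\gamma\in\Gamma$, the relation $z+\psi(x)+\psi(y)+\gamma\in A$ does not contain the pattern $F$, so it has VC-dimension less than $\ell$. Each inequality in Lemma \ref{round}(3) defines a relation of VC-dimension at most $1$. The relation $z+x+y\in B$ is a Boolean combination of $O(1)$ relations of these two kinds. By the Sauer--Shelah lemma, $B$ has VC-dimension $O(1)$.
\end{proof}

\begin{remark}
Two questions remain. Theorem \ref{thmB} does not decide whether the groups of prime order satisfy a removal lemma with non-computable bounds. We also do not know whether Theorem \ref{thmC} holds in all finite groups, with $C$ and $d$ depending only on $F$.
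\end{remark}

\end{document}
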